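\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The integral formula for the spectral flow via Taylor's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wahl's integral formula for the spectral flow of a path of selfadjoint operators with compact resolvents and common domain. It rests on one scalar Taylor estimate, summed over two eigenbases.
\end{abstract}

\maketitle

\section*{Introduction}

Under suitable summability conditions, the spectral flow of a differentiable path $(D_t)_{t\in[0,1]}$ of selfadjoint operators with invertible endpoints is given by
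\begin{equation}\label{main}
\begin{split}
\spfl(D_t)&=\frac12\int_0^1\Tr \dot D_t\chi'(D_t)\,dt\\
&\quad+\frac12\Tr\bigl(2P_1-1-\chi(D_1)\bigr)-\frac12\Tr\bigl(2P_0-1-\chi(D_0)\bigr).
\end{split}
\end{equation}
Here $\chi$ is a function increasing from $-1$ to $1$, and $P_i=1_{[0,\infty)}(D_i)$.

Formulas of this kind go back to Getzler \cite{g} and Carey--Phillips \cite{cp}, who considered bounded perturbations and particular functions. Wahl \cite[Theorem 1.3]{w} proved \eqref{main} for general $\chi$ and for paths with compact resolvents and common domain. She first treats matrices, by contour integrals and the relative index of projections. She then reduces to matrices by subdividing the path, making the new endpoints invertible and trivializing bundles of spectral subspaces. The proofs in \cite{w2}, \cite{acs} and \cite{cps} extend to semifinite von Neumann algebras, which we do not consider. They differentiate operator-valued functions of the path, in the last two papers by double operator integrals. For real analytic paths of Dirac operators, Taubes \cite{t} estimates the spectral flow by following the eigenvalue branches.

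The proof given here differentiates only scalar functions of $t$, and involves no subdivision, spectral subbundles or eigenvalue branches. We compute the derivative of $\Tr g(D_t)$ by Taylor's theorem, allowing $g$ to jump away from the spectrum. Applied to a function with a jump, this evaluates the winding number that defines the spectral flow. Applied to smooth functions, it yields the endpoint terms.

The ingredients have precedents. The double sum in Lemma \ref{trace} is the one from the usual proof of Klein's inequality \cite[Prop.~8.3.5]{tr}, and identity \eqref{loewner} underlies L\"owner's formula \cite[\S4]{gps}. Placing a jump in a spectral gap is familiar from the eta invariant \cite[\S3]{kl}. The use of the winding number and of compactly supported approximations to $\chi'$ is taken from \cite{w}. Our hypotheses have the form of those in \cite{cps}.

One clause in the statement of \cite[Theorem 1.3]{w} needs care. It weakens the decay required of $\chi'$ when every $D_t-D_0$ is bounded. We read this, in accordance with the applications in \cite{w}, as including a uniform bound on $\dot D_t$. Without any such condition the statement is false, as \S\ref{example} shows.

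\section{Proof of the integral formula}

Throughout, $(D_t)_{t\in[0,1]}$ is a path of selfadjoint operators on a separable Hilbert space $H$, with compact resolvents and common domain $W$. We give $W$ the graph norm of $D_0$, so that the inclusion $W\to H$ is compact. We assume that $t\mapsto D_t$ lies in $C^1([0,1],B(W,H))$ and that $D_0$ and $D_1$ are invertible. The trace norm is denoted by $\|\cdot\|_1$.

Since inversion is continuous, $(D_t+i)^{-1}$ is continuous in $B(H,W)$. Let $K$ be a bound for its norm. This has two consequences.

\begin{itemize}
\item[(A)] \emph{An orthonormal system of eigenvectors of $D_t$ with eigenvalues in $[-R,R]$ has at most $N_R$ members, with $N_R$ independent of $t$. Each has $W$-norm at most $K(R+1)$.}

The norm bound follows from $u=(\lambda+i)(D_t+i)^{-1}u$. The ball of that radius in $W$ is covered by finitely many balls of radius $\frac12$ in $H$, and each of these contains at most one member of an orthonormal system.

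\item[(B)] \emph{For $f\in C_c(\R)$ the operators $f(D_t)$ and $\dot D_tf(D_t)$ are continuous in trace norm.}

Indeed, $f(D_t)$ is norm continuous because the resolvents are, and its rank is bounded by (A). For the second operator, write it as the product of $\dot D_t(D_t+i)^{-1}$ and $(D_t+i)f(D_t)$.
\end{itemize}

As in \cite{w}, a \emph{normalizing function} is a function $\chi\in C^1(\R)$ with $\chi(0)=0$, $\chi'(0)>0$, $0\le\chi'\in C_0(\R)$ and $\chi(\pm\infty)=\pm1$. Choose $\ve>0$ such that neither $D_0$ nor $D_1$ has an eigenvalue in $(-\ve,\ve)$. Fix a smooth normalizing function $\chi_0$ that equals $\sgn$ outside this interval, and put
$$U_t=e^{\pi i(\chi_0(D_t)+1)}.$$
Then $U_0=U_1=1$, and $U_t-1$ is continuous in trace norm by (B).

\begin{ddd}
The spectral flow $\spfl(D_t)$ is the winding number of the loop $(U_t)$, that is, the winding number of $t\mapsto\det U_t$ about the origin.
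\end{ddd}

This is \cite[Definition 1.1]{w}, which allows any normalizing function equal to $\sgn$ on the spectra of $D_0$ and $D_1$. There the winding number is written as $\frac1{2\pi i}\int_0^1\Tr U_t^{-1}\dot U_t\,dt$ for $C^1$ loops and extended by homotopy invariance. The two descriptions agree: $\Tr U_t^{-1}\dot U_t$ is the logarithmic derivative of $\det U_t$, and a trace norm continuous loop is homotopic in trace norm to a $C^1$ loop (mollify and take the unitary part).

\begin{lem}\label{trace}
Let $s\in[0,1]$. Let $g:\R\to\R$ be bounded, compactly supported, and $C^2$ near each eigenvalue of $D_s$. Then $t\mapsto\Tr g(D_t)$ is differentiable at $s$, with derivative $\Tr\dot D_sg'(D_s)$.
\end{lem}

\begin{proof}
Let $(u_j)$ be an orthonormal eigenbasis of $D_s$, with eigenvalues $\lambda_j$. Choose $R$ with $\supp g\subset[-R+1,R-1]$. There is a constant $C$ such that, for all $j$ and all $y\in\R$,
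$$r_j(y):=g(y)-g(\lambda_j)-g'(\lambda_j)(y-\lambda_j)\quad\text{satisfies}\quad|r_j(y)|\le C(y-\lambda_j)^2.$$
For the finitely many $j$ with $|\lambda_j|\le R$, this follows from Taylor's theorem and the boundedness of $g$. For the other $j$ we have $r_j=g$, which vanishes within distance $1$ of $\lambda_j$, so any $C\ge\sup|g|$ will do.

Let $(v_k)$ be an orthonormal eigenbasis of $D_t$, with eigenvalues $\mu_k$, and put $V=D_t-D_s$. Both bases lie in $W$, so
\begin{equation}\label{loewner}
(\mu_k-\lambda_j)\langle u_j,v_k\rangle=\langle Vu_j,v_k\rangle=\langle u_j,Vv_k\rangle .
\end{equation}
Set $q_{jk}=|\langle u_j,v_k\rangle|^2$. Parseval's identity gives $\sum_jq_{jk}=\sum_kq_{jk}=1$ and $\sum_k(\mu_k-\lambda_j)q_{jk}=\langle Vu_j,u_j\rangle$, with absolute convergence. Hence
$$\Tr g(D_t)-\Tr g(D_s)-\Tr Vg'(D_s)=\sum_{j,k}r_j(\mu_k)\,q_{jk}.$$
The terms with both $|\lambda_j|>R$ and $|\mu_k|>R$ vanish. By \eqref{loewner} and (A), the absolute value of the sum is therefore at most
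$$C\sum_{|\lambda_j|\le R}\|Vu_j\|^2+C\sum_{|\mu_k|\le R}\|Vv_k\|^2\le 2CN_RK^2(R+1)^2\,\|V\|_{B(W,H)}^2 .$$
This is $O((t-s)^2)$. Divide by $t-s$ and let $t\to s$. Since $\Tr Vg'(D_s)$ is the finite sum $\sum_jg'(\lambda_j)\langle Vu_j,u_j\rangle$, the assertion follows.
\end{proof}

\begin{theorem}\label{thm}
Formula \eqref{main} holds for every normalizing function $\chi$ such that
\begin{itemize}
\item[(a)] $1-\chi(D_0)^2$ and $1-\chi(D_1)^2$ are of trace class;
\item[(b)] for almost all $t$ the operator $\dot D_t\chi'(D_t)$ extends from $W$ to a trace class operator, and $\|\dot D_t\chi'(D_t)\|_1$ is bounded by an integrable function of $t$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\psi\in C_c(\R)$ let $I(\psi)=\int_0^1\Tr\dot D_t\psi(D_t)\,dt$. The integrand is continuous by (B). The lemma gives at once
\begin{equation}\label{exact}
I(g')=\Tr g(D_1)-\Tr g(D_0)\qquad\text{for real }g\in C_c^\infty(\R).
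\end{equation}

Next, given $s$, pick a real number $a$ outside the spectrum of $D_s$ and apply the lemma to $g=\chi_0+1-2\cdot1_{[a,\infty)}$. The jump does not affect $e^{\pi ig}$, so $\det U_t=e^{\pi i\Tr g(D_t)}$ for all $t$. Thus $\det U_t$ has logarithmic derivative $\pi i\Tr\dot D_s\chi_0'(D_s)$ at $s$. Integrating over $s$, we obtain
\begin{equation}\label{wind}
I(\chi_0')=2\spfl(D_t).
\end{equation}

Now choose $\psi_n\in C_c^\infty(\R)$ with $0\le\psi_n\le\chi'$ and $\psi_n\to\chi'$ pointwise. (For instance, mollify $\max(\chi'-\frac1n,0)$ on a scale on which $\chi'$ varies by less than $\frac1n$.) Then $m_n:=\int_\R\psi_n\to2$. The function
$$g_n(x)=\int_{-\infty}^x\psi_n(y)\,dy-\frac{m_n}2\bigl(\chi_0(x)+1\bigr)$$
lies in $C_c^\infty(\R)$, and $\psi_n=\frac{m_n}2\chi_0'+g_n'$. By \eqref{exact} and \eqref{wind},
\begin{equation}\label{approx}
I(\psi_n)=m_n\spfl(D_t)+\Tr g_n(D_1)-\Tr g_n(D_0).
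\end{equation}

It remains to let $n\to\infty$. At an eigenvalue $\lambda$ of $D_0$ or $D_1$, the value $g_n(\lambda)$ is $\int_{-\infty}^\lambda\psi_n$ if $\lambda<0$ and $-\int_\lambda^\infty\psi_n$ if $\lambda>0$. Hence
$$g_n(\lambda)\to\chi(\lambda)-\sgn\lambda,\qquad|g_n(\lambda)|\le1-|\chi(\lambda)|\le1-\chi(\lambda)^2 .$$
By (a) and dominated convergence, $\Tr g_n(D_i)\to-\Tr(2P_i-1-\chi(D_i))$.

On the left of \eqref{approx}, in an eigenbasis $(u_j)$ of $D_t$ with eigenvalues $\lambda_j$,
$$\Tr\dot D_t\psi_n(D_t)=\sum_j\psi_n(\lambda_j)\langle\dot D_tu_j,u_j\rangle .$$
The terms are dominated by $|\langle\dot D_t\chi'(D_t)u_j,u_j\rangle|$, whose sum is at most $\|\dot D_t\chi'(D_t)\|_1$. By (b) and dominated convergence, first in $j$ and then in $t$, we get $I(\psi_n)\to\int_0^1\Tr\dot D_t\chi'(D_t)\,dt$. So \eqref{approx} becomes \eqref{main} in the limit.
\end{proof}

Wahl's theorem is the following special case. Her further assumptions, on the supports of $\phi$ and $\chi'$ and on the trace norm continuity of $\phi(D_t)$, are not needed.

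\begin{cor}\label{wahl}
Let $0\le\phi\in C_0(\R)$ satisfy $\sup_t\|\phi(D_t)\|_1<\infty$. Let $\chi$ be a normalizing function such that, for some $C>0$,
$$|\chi(x)^2-1|\le C\phi(x),\qquad(1+|x|)^p\chi'(x)\le C\phi(x).$$
Here $p=1$, or else $p=0$ and the $\dot D_t$ are uniformly bounded operators on $H$. Then \eqref{main} holds.
\end{cor}

\begin{proof}
The first inequality gives (a). The second gives (b), because
$$\|\dot D_t\chi'(D_t)\|_1\le C\,\|\dot D_t(D_t+i)^{-p}\|\,\|\phi(D_t)\|_1$$
and the right hand side is bounded in both cases.
\end{proof}

Condition (b) entered only in the last paragraph of the proof of the theorem. Under (a) alone, \eqref{main} still holds with the integral replaced by $\lim_nI(\psi_n)$. In this form it is valid even on the literal reading of the case $p=0$ in \cite{w}.

If $D_0$ and $D_1$ are unitarily equivalent, the last two terms of \eqref{approx} cancel before any limit is taken. Then $\int_0^1\Tr\dot D_t\psi(D_t)\,dt=\spfl(D_t)\int_\R\psi$ for every integrable $0\le\psi\in C_0(\R)$ that satisfies (b) in place of $\chi'$. This recovers \cite[Corollary 1.4]{w}, with the same reading of $p=0$.

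\section{An application and an example}

\subsection{$\theta$-summable operators}
Let $D$ be selfadjoint with $\Tr e^{-\sigma_0D^2}<\infty$ for some $\sigma_0>0$. Let $(A_t)$ be a strongly $C^1$ path of bounded selfadjoint operators such that $D_t=D+A_t$ has invertible endpoints. By the uniform boundedness principle, $\|A_t\|$ and $\|\dot A_t\|$ are bounded. Since $W\to H$ is compact, the path is $C^1$ in $B(W,H)$.

By the min-max principle, the $j$-th eigenvalues of $|D_t|$ and $|D|$ differ by at most $\|A_t\|$. Hence $\Tr e^{-\sigma D_t^2}$ is bounded in $t$ for every $\sigma>\sigma_0$. Corollary \ref{wahl} now applies with $p=0$ and
$$\phi(x)=e^{-\sigma x^2},\qquad\chi(x)=2\sqrt{\sigma/\pi}\int_0^xe^{-\sigma y^2}\,dy .$$
In \cite[\S2.2]{w} this case requires $\sigma>2\sigma_0$ and a condition on $[D,A_t]$. Both serve there to prove continuity in trace norm, which we do not need.

\subsection{Boundedness of $D_t-D_0$ does not suffice for $p=0$}\label{example}
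Stage $n\ge0$ in the construction of the Cantor set consists of $2^n$ intervals. Let $h_n\in C^1([0,1])$ be nondecreasing with $h_n(0)=0$, rising by $2^{-n}$ across the middle third of each of these intervals and constant elsewhere. Then $h_n(1)=1$, and for each $t$ at most one $h_n'(t)$ is nonzero. Both $h_n$ and $h_{n-1}$ rise by $2^{1-n}$ across each interval of stage $n-1$, so $|h_n-h_{n-1}|\le2^{1-n}$. For $n\ge1$ put
$$a_n=2^{2-n}+h_n-h_{n-1},\qquad\lambda_n=\log(d_n/a_n)>0,$$
with integers $d_n\ge4$. Since $\lambda_n'=-a_n'/a_n$ does not depend on $d_n$, we can take $d_n$ so large that $\max_t|\lambda_n'(t)|/\lambda_n(0)\to0$.

Let $D_t$ act on $\bigoplus_n\mathbb C^{d_n}$ as the scalar $\lambda_n(t)$ on the $n$-th summand. These operators are positive and invertible with compact resolvents, $D_0=D_1$, and $\|D_t-D_0\|\le\log2$. By the choice of $d_n$, the partial sums of $D_t-D_0$ converge in $C^1([0,1],B(W,H))$.

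Take $\chi(x)=\sgn(x)(1-e^{-|x|})$ and $\phi(x)=\chi'(x)=e^{-|x|}$, so that $|\chi^2-1|\le2\phi$. The $n$-th block of $\phi(D_t)$ has trace $a_n(t)\le6\cdot2^{-n}$, so $\phi(D_t)$ is continuous in trace norm. Thus all hypotheses of \cite[Theorem 1.3]{w}, taken literally, hold with $p=0$. Each $\dot D_t$ even has finite rank, and
$$\Tr\dot D_t\chi'(D_t)=-\sum_{n\ge1}a_n'(t)=h_0'(t).$$
The right hand side of \eqref{main} is therefore $\frac12$, whereas the spectral flow is $0$.

What fails is the trace norm continuity of $\dot D_t\chi'(D_t)$, which is asserted at the start of the proof in \cite{w}. Whenever that continuity holds, so does (b), and Theorem \ref{thm} applies.

\end{document}
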